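\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Nt}{\widetilde{\mathbb N}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\fh}{\mathfrak H}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\bk}{{\boldsymbol k}}
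\newcommand{\bs}{\beta_\star}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\allowdisplaybreaks

\title{Limit Laws of the Empirical Measure on $\mathbb S^2\times\mathbb R$\\ for General Memory Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-integrated excursion area of an isotropic stationary Gaussian field on $\Sp\times\R$ whose $\ell$-th multipole has temporal correlation of order $\tau^{-\beta_\ell}$. The known long memory limit theorems require the slowest relevant decay rate to be attained. We remove this requirement and also treat the critical cases. At every nonzero level the standardized area converges in distribution, and we give a necessary and sufficient condition for the limit to be Gaussian. At level zero we determine all limit points whenever $\inf_\ell\beta_\ell>0$. They can belong to a Wiener chaos of any even order, although the area has only odd chaotic components. A limit need not exist, even under the original assumptions of Marinucci, Rossi and Vidotto. The condition $\inf_\ell\beta_\ell>0$ cannot be dropped: without it the standardized area can tend to zero along a subsequence.

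\begin{itemize}
\item \textbf{Keywords and Phrases:} Sphere-cross-time random fields; Excursion area; Long memory; Wiener chaos; Selection rules.
\item \textbf{AMS Classification:} 60G60; 60F05, 60G22, 33C55.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

For a nonlinear function of a single stationary Gaussian process with power-law correlation, the limit law of time averages is determined by the Hermite rank and the decay exponent \cite{BM,DM,Ta}. A Gaussian field on the sphere that evolves in time has one exponent $\beta_\ell$ for each multipole $\ell$. Marinucci, Rossi and Vidotto \cite{MRV} showed that the competition among these exponents makes the fluctuations of the excursion area non-universal: the limit is Gaussian in some regimes and a combination of Rosenblatt variables in others. Related results concern level curves \cite{MRV2}, chi-squared fields \cite{CRR} and Euclidean product domains \cite{LMNP}.

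In \cite{MRV} the smallest and second smallest exponents are assumed to exist, and the Rosenblatt limit is obtained when finitely many multipoles carry the smallest one. At level zero the third chaos is shown to dominate in the long memory regime, provided that an even multipole carries the smallest exponent; the limit law is left as a conjecture. No central limit theorem is given at the critical values of the parameters.

Recently D\"uker, Ruiz-Medina and Zoubouloglou \cite{DRZ} proved a functional non-central limit theorem for transforms of Hilbert space-valued Gaussian sequences, and applied it to excursion areas. They attach an effective exponent to each term of the Hermite expansion and show that the terms with the best exponent govern the limit (see \cite{Ar} for finite-dimensional inputs). They work in discrete time under spectral assumptions. In our notation they require that $\inf_\ell\beta_\ell>0$, and that the best exponent lie strictly in the long memory range and be \emph{attained} \cite[Assumptions 3.1 and 3.2]{DRZ}.

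This leaves a natural question. Does the standardized area converge for every sequence of exponents, and if so, to what? We show that the answer is yes at nonzero levels and no at level zero, where we describe all the limit points when $\inf_\ell\beta_\ell>0$. The main difficulty is that, if the best exponent is not attained, every fixed term of the Hermite expansion is negligible. The variance is then carried by multipoles that tend to infinity with time, and new limit laws appear.

\subsection{Sphere-cross-time random fields}

\begin{condition}\label{c1}
$Z=\{Z(x,t),\ x\in\Sp,\ t\in\R\}$ is a measurable, centered, unit variance Gaussian field, and $\E[Z(x,t)Z(y,s)]=\Gamma(\langle x,y\rangle,t-s)$ for a continuous function $\Gamma$.
\end{condition}

\subsubsection{Karhunen--Lo\`eve expansions}

By \cite[Theorem 3.3]{BP} there are a set $\Nt\subset\{0,1,\dots\}$ of multipoles, amplitudes $\sigma_\ell>0$ with $\sum\sigma_\ell^2=1$, and continuous correlation functions $\rho_\ell$ such that
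\[
\Gamma(\theta,\tau)=\sum_{\ell\in\Nt}\sigma_\ell^2\rho_\ell(\tau)P_\ell(\theta),\qquad Z=\sum_{\ell\in\Nt}\sigma_\ell Z_\ell .
\]
Here $P_\ell$ is the Legendre polynomial, and the $Z_\ell$ are independent Gaussian fields with covariance $\rho_\ell(t-s)P_\ell(\langle x,y\rangle)$. Each $Z_\ell(\cdot,t)$ is a spherical harmonic of degree $\ell$. The power spectrum of \cite{MRV} is $C_\ell=4\pi\sigma_\ell^2\rho_\ell/(2\ell+1)$.

\subsubsection{Long and short range dependence}

Put $g_a(\tau)=(1+|\tau|)^{-a}$.

\begin{condition}\label{c2}
There are $\alpha>1$ and exponents $\beta_\ell\in(0,1)\cup\{\alpha\}$ such that
\[
\sup_{\ell\in\Nt}\big|\rho_\ell(\tau)/g_{\beta_\ell}(\tau)-1\big|\to0\qquad\text{as }\tau\to\infty .
\]
\end{condition}

This is Condition 2 of \cite{MRV} without its requirements on the multipole $\ell=0$. Short memory is labelled $\beta_\ell=1$ there; we label it by the true exponent $\alpha$. Conditions \ref{c1} and \ref{c2} are our only standing assumptions. We write
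\[
\bs=\inf_{\ell\in\Nt}\beta_\ell\ge0,
\]
and we set $\beta_0=\infty$ if $0\notin\Nt$.

\medskip
\noindent\textbf{Some conventions.} Constants $c$ do not depend on $T$ and may change between occurrences. The letter $G$ denotes a standard Gaussian variable, independent of everything else, and $\phi$ is its density. The Hermite polynomials are $H_q$, and $\wick{X_1\cdots X_q}$ is the Wick product. For $0\le a<1$,
\[
\kappa_a=\int_{[0,1]^2}|s-s'|^{-a}\,ds\,ds'=\frac2{(1-a)(2-a)} .
\]

\section{Main results}

Fix $u\in\R$ and let
\[
\M_T=\int_0^T\!\!\int_{\Sp}\big(\mathbf 1_{Z(x,t)\ge u}-\mathbb P(G\ge u)\big)\,dx\,dt,\qquad V(T)=\Var\M_T,\qquad \Mt_T=\frac{\M_T}{\sqrt{V(T)}} .
\]
If $u=0$ and all multipoles are odd, then $Z(-x,t)=-Z(x,t)$ and $\M_T=0$. We exclude this case.

For a tuple $\bl=(\ell_1,\dots,\ell_q)\in\Nt^q$ of length $|\bl|=q\ge1$, put
\[
\beta(\bl)=\sum_i\beta_{\ell_i},\qquad \sigma_\bl=\prod_i\sigma_{\ell_i},\qquad \rho_\bl=\prod_i\rho_{\ell_i},\qquad W(\bl)=\frac12\int_{-1}^1\prod_iP_{\ell_i}(\theta)\,d\theta .
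\]
We call $\beta(\bl)$ the exponent of $\bl$, and we use $W$ for arbitrary nonnegative integer entries. It satisfies $0\le W\le1$ and the classical selection rule (see the Appendix)
\begin{equation}\label{rule}
W(\bl)>0\iff \sum_i\ell_i\text{ is even and }2\max_i\ell_i\le\sum_i\ell_i .
\end{equation}
With $J_q=H_{q-1}(u)\phi(u)$, define
\[
A(\bl)=(4\pi)^2\frac{J_q^2}{q!}\,\sigma_\bl^2\,W(\bl),\qquad A(S)=\sum_{\bl\in S}A(\bl).
\]
These weights are summable over all tuples, because $\sum_qJ_q^2/q!=\Var\mathbf 1_{G\ge u}\le 1$.

\begin{definition}
A tuple is \emph{active} if $A(\bl)>0$. We set
\[
\gamma=\inf\{\beta(\bl):\bl\text{ active}\},\qquad \cD=\{\bl\text{ active}:\beta(\bl)=\gamma\},
\]
and say that $\gamma$ is \emph{attained} if $\cD\ne\emptyset$.
\end{definition}

These correspond to the dominating index and set of \cite{DRZ}. For $u\ne0$ we have $\gamma=\min(\beta_0,2\bs)$. For $u=0$ the active tuples are those of odd length that satisfy \eqref{rule}. In particular, each of them has an odd number of even entries.

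\subsection{Long memory behavior}

We first introduce the limiting variables. A \emph{fractional noise of degree $\ell$ and exponent $a\in(0,1)$} is a centered Gaussian family $\xi(x,I)$, indexed by $x\in\Sp$ and intervals $I\subset[0,1]$, with
\[
\E[\xi(x,I)\xi(y,I')]=P_\ell(\langle x,y\rangle)\int_{I\times I'}|s-s'|^{-a}\,ds\,ds' .
\]
Its $2\ell+1$ harmonic coefficients are increments of independent fractional Brownian motions of Hurst index $1-a/2$.

\begin{definition}\label{defR}
Let $\zeta_1,\dots,\zeta_q$ be taken, with repetitions allowed, from a family of independent fractional noises. Assume that their exponents add up to less than $1$. With $I_i=[(i-1)/\nu,i/\nu]$, set
\[
\cR_\nu(\zeta_1,\dots,\zeta_q)=\nu^{q-1}\sum_{i=1}^\nu\int_{\Sp}\wick{\zeta_1(x,I_i)\cdots\zeta_q(x,I_i)}dx,\qquad \cR=\lim_{\nu\to\infty}\cR_\nu .
\]
\end{definition}

The limit exists in $L^2$ (see \S\ref{secdisc}) and lies in the $q$-th Wiener chaos. This is a spherical version of a known construction of Hermite variables \cite{BN}, with unequal exponents as in \cite{BT}. For a noise $\xi$ of degree $\ell$, $\cR(\xi,\xi)$ is a multiple of a sum of $2\ell+1$ independent Rosenblatt variables.

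From now on $\xi_\ell$, for $\beta_\ell<1$, are independent noises of degree $\ell$ and exponent $\beta_\ell$, and $\xi_\bl=(\xi_{\ell_1},\dots,\xi_{\ell_q})$.

\begin{theorem}\label{t1}
If $\gamma<1$ is attained, then $V(T)\sim\kappa_\gamma A(\cD)\,T^{2-\gamma}$ and
\[
\Mt_T\tod\frac1{\sqrt{\kappa_\gamma A(\cD)}}\sum_{\bl\in\cD}\frac{J_{|\bl|}}{|\bl|!}\,\sigma_\bl\,\cR(\xi_\bl).
\]
The limit is Gaussian if and only if $\cD=\{(0)\}$.
\end{theorem}

Theorem \ref{t1} is the counterpart, in continuous time and under Condition \ref{c2}, of what \cite[Theorem 3.1]{DRZ} gives for the area. It contains the third order limit conjectured in \cite{MRV}. Our main contribution lies in the remaining theorems.

\begin{theorem}\label{t2}
Let $u\ne0$, and suppose that $\gamma<1$ is not attained. Then
\[
V(T)\sim\frac{\kappa_\gamma u^2\phi(u)^2}{2}\sum_{\ell\in\Nt}(2\ell+1)C_\ell(0)^2\,T^{2-2\beta_\ell}
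\qquad\text{and}\qquad \Mt_T\tod G .
\]
\end{theorem}

Level zero requires more notation. For an integer $j\ge0$ let
\begin{gather*}
\cP_j=\{(L,L')\in\Nt^2:W(j,L,L')>0\},\qquad a_j=\inf_{\cP_j}(\beta_L+\beta_{L'}),\\
\Lambda_j(T)=\sum_{(L,L')\in\cP_j}\sigma_L^2\sigma_{L'}^2W(j,L,L')\,T^{-\beta_L-\beta_{L'}},\\
\cK_j=\{\text{tuples }\bk\text{ of odd length}:W(\bk,j)>0,\ \beta(\bk)+a_j=\gamma\},\qquad \cJ=\{j:\cK_j\ne\emptyset\},
\end{gather*}
where $\inf\emptyset=\infty$. Under the hypotheses of the next theorem each $\cK_j$ is finite (Lemma \ref{struct}). For $j\in\cJ$ let $\eta_j$ be a noise of degree $j$ and exponent $a_j$, these noises being independent of each other and of the $\xi_\ell$. Define
\[
U_j=\sum_{\bk\in\cK_j}\frac{J_{|\bk|+2}}{|\bk|!}\,\sigma_\bk\,\cR(\xi_\bk,\eta_j),\qquad\text{so that}\qquad
\Var U_j=(4\pi)^2\kappa_\gamma\sum_{\bk\in\cK_j}\frac{J_{|\bk|+2}^2}{|\bk|!}\,\sigma_\bk^2\,W(\bk,j),
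\]
and
\[
Y_j=\frac{U_j}{\sqrt{\Var U_j}},\qquad w_j(T)=\frac{2j+1}2\,\Var(U_j)\,\frac{T^{2-\gamma+a_j}\Lambda_j(T)}{V(T)} .
\]
The $Y_j$ are orthonormal, and all their chaotic components have even order.

\begin{theorem}\label{t3}
Let $u=0$ and $\bs>0$, and suppose that $\gamma<1$ is not attained. Then
\[
V(T)\sim\kappa_\gamma\sum_\bl A(\bl)\,T^{2-\beta(\bl)} .
\]
Every sequence of times tending to infinity has a subsequence $T_n$ such that $w_j=\lim_nw_j(T_n)$ exists for all $j\in\cJ$. For any such $T_n$ we have $w_\infty:=1-\sum_{j\in\cJ}w_j\ge0$ and
\begin{equation}\label{limzero}
\Mt_{T_n}\tod\sum_{j\in\cJ}\sqrt{w_j}\,Y_j+\sqrt{w_\infty}\,G .
\end{equation}
Moreover, $\Mt_T\tod G$ if and only if $w_j(T)\to0$ for every $j\in\cJ$.
\end{theorem}

The next result shows that all orders occur, that subsequences are needed, and that the hypothesis $\bs>0$ cannot be removed.

\begin{theorem}\label{t4}
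Let $u=0$.
\begin{itemize}
\item[(a)] For every $q\ge1$, odd or even, there is a field with $\bs>0$ for which $\Mt_T$ converges in distribution to a nonzero element of the $q$-th Wiener chaos.
\item[(b)] There is a field satisfying Conditions 1--3 of \cite{MRV} for which $\Mt_T$ does not converge in distribution.
\item[(c)] There is a field with $\bs=0$ for which $\E|\Mt_{T_n}|\to0$ along a sequence $T_n\to\infty$.
\end{itemize}
\end{theorem}

\subsection{Short memory and critical behavior}

\begin{theorem}\label{t5}
If $\gamma\ge1$, then $\Mt_T\tod G$. If $\gamma=1$ is attained, then $V(T)\sim2A(\cD)\,T\log T$. In the other cases $V(T)=o(T\log T)$ and
\[
\frac{V(T)}T\to s^2:=\sum_{\bl\text{ active}}A(\bl)\int_\R\rho_\bl(\tau)\,d\tau\in(0,\infty],
\]
with $s^2<\infty$ when $\gamma>1$.
\end{theorem}

For example, if all even multipoles have short memory, the area at level zero obeys a central limit theorem at scale $\sqrt T$, whatever the odd exponents are. This holds even if no power of $\Gamma(1,\cdot)$ is integrable.

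Theorems \ref{t1}, \ref{t2} and \ref{t5} settle the nonzero levels.

\begin{corollary}
For every $u\ne0$, $\Mt_T$ converges in distribution. The limit is non-Gaussian if and only if $\bs$ is a minimum, $2\bs<1$ and $2\bs\le\beta_0$.
\end{corollary}

\section{Outline of the paper}

\subsection{Overview of the proofs}

As in \cite{MRV}, we expand $\M_T$ in Wiener chaoses and split each chaos according to the multipoles involved. In \S\ref{sec4} we obtain the variance from a bound that is uniform over all active tuples. Two further observations deal with an exponent that is not attained.

The first is that a rotation invariant operator has eigenvalues of multiplicity at least $2\ell+1$ on the $\ell$-th multipole. This forces Gaussian limits in the second and third chaoses once the mass has moved to high multipoles. It is related to the high-frequency Gaussianity of the bispectrum \cite{Ma}, but it applies to arbitrary sums of terms.

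The second is that a nearly optimal tuple at level zero either has length three or has at most two large entries. Triples of large entries produce $G$ in \eqref{limzero}. A pair of large entries interacts with the remaining ones through a harmonic component of their product of bounded degree $j$. That component is quadratic in $Z$ but converges to the Gaussian noise $\eta_j$, so the chaos order drops by one. The general principle that asymptotically Gaussian factors of a Wiener polynomial become new Gaussian variables in the limit is developed in \cite{HMP,As}. Here we identify the factors explicitly.

The theorems are proved in \S\ref{sec5}, and the technical lemmas in the Appendix.

\subsection{Discussion}

The results are collected below, with $\mathcal L$ denoting a slowly varying function that tends to zero.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
regime & order of $V(T)$ & limit\\ \hline
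$\gamma>1$ & $T$ & Gaussian\\
$\gamma=1$ & from $T$ to $T\log T$ & Gaussian\\
$\gamma<1$ attained & $T^{2-\gamma}$ & chaoses of orders $|\bl|$, $\bl\in\cD$\\
$\gamma<1$ not attained, $u\ne0$ & $T^{2-\gamma}\mathcal L(T)$ & Gaussian\\
$\gamma<1$ not attained, $u=0$, $\bs>0$ & $T^{2-\gamma}\mathcal L(T)$ & \eqref{limzero}, along subsequences\\ \hline
\end{tabular}
\end{center}
The table covers every field allowed in \cite{MRV}, at every level. One case is missing from it: $u=0$, $\bs=0$ and $\gamma<1$ not attained. There we prove $V(T)=T^{2-\gamma+o(1)}$ (Proposition \ref{var}), but we do not classify the limit points. Theorem \ref{t4}(c) shows that the standard deviation can then be the wrong normalization.

When comparing constants, note that our variances of the first chaos and of the long memory third chaos contain factors $4\pi$ and $2$, respectively, which are absent from the arXiv version of \cite{MRV}.

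\section{Chaotic decompositions}\label{sec4}

By \cite[Lemma 4.1]{MRV}, which uses only Condition \ref{c1}, we have $\M_T=\sum_{q\ge1}\M_T[q]$ in $L^2$, where $\M_T[q]=\frac{J_q}{q!}\int_0^T\!\int_{\Sp}H_q(Z)\,dx\,dt$. Write $Z_\bl=Z_{\ell_1}\cdots Z_{\ell_q}$, so that $H_q(Z)=\sum_{|\bl|=q}\sigma_\bl\wick{Z_\bl}$. For a set $S$ of tuples that is \emph{symmetric}, that is, closed under permutation of the entries, let
\[
\M_T[S]=\sum_{\bl\in S}\frac{J_{|\bl|}}{|\bl|!}\,\sigma_\bl\int_0^T\!\!\int_{\Sp}\wick{Z_\bl}dx\,dt .
\]
Wick's formula states that $\E[\wick{X_1\cdots X_q}\wick{X_1'\cdots X_q'}]=\sum_\pi\prod_i\E[X_iX'_{\pi(i)}]$, the sum being over permutations. It shows that disjoint symmetric sets give orthogonal variables, and that
\begin{equation}\label{varS}
\Var\M_T[S]=\sum_{\bl\in S}A(\bl)v_\bl(T),\qquad v_\bl(T)=\int_{[0,T]^2}\rho_\bl(t-s)\,dt\,ds\ge0 .
\end{equation}
We shall also use Parseval's identity for Legendre series, in the form
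\begin{equation}\label{pars}
W(\bk,\bl)=\sum_{j\ge0}(2j+1)W(\bk,j)W(j,\bl).
\end{equation}

\subsection{Variances}

The following two lemmas are proved in the Appendix.

\begin{lemma}\label{unif}
\begin{itemize}
\item[(a)] There is $K\ge1$ such that $|\rho_\ell|\le Kg_{\beta_\ell}$ for all $\ell\in\Nt$.
\item[(b)] If $\bs>0$ and $a>0$, then $|\rho_\bl|\le c_ag_a$ for all tuples with $\beta(\bl)\ge a$.
\item[(c)] If $\bs=0<\gamma$, then $u=0$ and $\gamma=\inf\{\beta_\ell:\ell\text{ even}\}$. In particular, $\gamma=1$ implies $\bs>0$.
\item[(d)] In all cases $|\rho_\bl|\le cg_\gamma$, uniformly over active tuples.
\end{itemize}
\end{lemma}

\begin{lemma}\label{mix}
Let $S$ be a nonempty set of tuples of bounded length, with summable weights $m(\bl)>0$. Put $a=\inf_S\beta(\bl)$, $r=\sum_Sm(\bl)\rho_\bl$ and $\Lambda(T)=\sum_Sm(\bl)T^{-\beta(\bl)}$. Then $\Lambda$ is regularly varying of index $-a$, and $r_T(s)=r(Ts)/\Lambda(T)$ satisfies
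\begin{equation}\label{scal}
\lim_{T\to\infty}r_T(s)=|s|^{-a},\qquad \sup_{T\ge1}|r_T(s)|\le c_\varepsilon|s|^{-a-\varepsilon}\qquad(0<|s|\le1,\ \varepsilon>0).
\end{equation}
If $a<1$, then $\int_{[0,T]^2}r(t-s)\,dt\,ds\sim\kappa_aT^2\Lambda(T)$.
\end{lemma}

\begin{proposition}\label{var}
If $\gamma<1$, then $V(T)/T^{2-\gamma}\to\kappa_\gamma A(\cD)$, and $V(T)/T^{2-\gamma-\varepsilon}\to\infty$ for every $\varepsilon>0$. If $\gamma\ge1$, the variance statements of Theorem \ref{t5} hold.
\end{proposition}

\begin{proof}
We have $v_\bl(T)=T\int_{-T}^T(1-|\tau|/T)\rho_\bl(\tau)\,d\tau$. With $b=\beta(\bl)$, this gives $v_\bl(T)\sim\kappa_bT^{2-b}$ for $b<1$, $v_\bl(T)\sim2T\log T$ for $b=1$, and $v_\bl(T)/T\to\int_\R\rho_\bl\ge0$ for $b>1$. By Lemma \ref{unif}(d), dominated convergence applies to \eqref{varS}. It yields the limit of $V(T)/T^{2-\gamma}$ for $\gamma<1$, of $V(T)/(T\log T)$ for $\gamma=1$, and of $V(T)/T$ for $\gamma>1$. The lower bound for $\gamma<1$ comes from one active tuple with exponent less than $\min(\gamma+\varepsilon,1)$.

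Choose $M$ such that all $\rho_\ell$ are positive outside $[-M,M]$. If $\gamma=1$ is not attained, then $v_\bl(T)/T\le4M+\int_\R\rho_\bl$ for active $\bl$. Hence $V(T)/T\to s^2$, by dominated convergence if $s^2<\infty$ and by Fatou's lemma otherwise.

It remains to show that $s^2>0$. For $u\ne0$, use an active pair $(\ell,\ell)$. For $u=0$, take an even $e\in\Nt$; then $(e,\dots,e)$ is active for every odd length $q\ge3$. The function $\rho_e$ never equals $-1$, for otherwise it would be periodic. It is continuous, equals $1$ at the origin and is positive outside $[-M,M]$. Therefore $\int_\R\rho_e^q>0$ for large $q$.
\end{proof}

Call a family of centered variables \emph{negligible} if its variance is $o(V(T))$, and call $S$ negligible if $\M_T[S]$ is. When $\gamma<1$, a variance bounded by $c\int_{[0,T]^2}g_a(t-s)\,dt\,ds$ with $a>\gamma$ is $o(V(T))$. Thus, for $\gamma<1$:
\begin{itemize}
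\item[(N1)] if $\gamma$ is not attained, every finite symmetric set of tuples is negligible;
\item[(N2)] if $\bs>0$, the set $\{\bl:\beta(\bl)\ge\gamma+\varepsilon\}$ is negligible for every $\varepsilon>0$.
\end{itemize}

\subsection{Gaussian limits and rotation invariance}

Let $\fh$ be the Gaussian Hilbert space generated by $Z$. Each element of the $q$-th chaos is a multiple integral $\mathbb I_q(f)$ of a symmetric kernel $f\in\fh^{\otimes q}$, and its variance is $q!\|f\|^2$. Contractions are denoted by $\otimes_r$. We use two standard facts.
\begin{itemize}
\item[(F1)] Consider vectors $(\mathbb I_{q_i}(f_{i,n}))_{i\le d}$ with fixed orders $q_i\ge1$ and convergent covariance matrices. If $\|f_{i,n}\otimes_rf_{i,n}\|\to0$ for all $i$ and $1\le r<q_i$, the vectors converge in distribution to the centered Gaussian vector with the limiting covariance. This is due to Nualart--Peccati and Peccati--Tudor; see \cite[Theorems 5.2.7 and 6.2.3]{NP}.
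\item[(F2)] A variable $X$ in a finite sum of chaoses, with a nonzero top component of order $q\ge2$, satisfies $\mathbb P(|X|>t)\ge\exp(-ct^{2/q})$ for large $t$ \cite[Theorem 6.12]{Ja}. Hence it is not Gaussian.
\end{itemize}

Rotations act on $\fh$ by the isometries $Z(x,t)\mapsto Z(gx,t)$. The subspace $\fh_\ell$ generated by $Z_\ell$ is a sum of copies of the irreducible representation of $SO(3)$ of dimension $2\ell+1$. Let $\Pi_\ell$ be the projection onto $\fh_\ell$; on tensors, we let it act on the first factor.

\begin{lemma}\label{schur}
Let $q\in\{2,3\}$, and let $f_1,\dots,f_d\in\fh^{\otimes q}$ be symmetric kernels. Suppose that each rotation transforms the vector $(f_1,\dots,f_d)$ by an orthogonal $d\times d$ matrix. Then, for $1\le r<q$,
\[
\|f_m\otimes_rf_m\|^2\le\|f_m\|^2\,\sup_\ell\frac1{2\ell+1}\sum_{m'=1}^d\|\Pi_\ell f_{m'}\|^2 .
\]
Consequently, for a bounded sequence of such families with fixed $d$, all contractions tend to zero as soon as $\|\Pi_\ell f_m\|\to0$ for each fixed $\ell$ and $m$.
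\end{lemma}

\begin{proof}
View $f_m$ as a Hilbert--Schmidt operator $F_m:\fh^{\otimes(q-1)}\to\fh$. The operator $S=\sum_mF_mF_m^*$ is nonnegative and of trace class. It commutes with rotations, so it preserves every isotypic component $\fh_\ell$. Its largest eigenvalue therefore has an eigenvector in some $\fh_\ell$. The corresponding eigenspace in $\fh_\ell$ is rotation invariant, and so has dimension at least $2\ell+1$. Hence
\[
(2\ell+1)\|S\|_{\rm op}\le\tr(\Pi_\ell S)=\sum_m\|\Pi_\ell f_m\|^2 .
\]
For $r=1$ and $r=q-1$ we have $\|f_m\otimes_rf_m\|^2=\tr\big((F_mF_m^*)^2\big)\le\|S\|_{\rm op}\|f_m\|^2$.
\end{proof}

\subsection{Time discretization}\label{secdisc}

Let $E_\nu$ be the operator that averages a function on $[0,1]$ over each interval $[(i-1)/\nu,i/\nu]$, and let $E_\infty$ be the identity. We identify a function $r$ with the kernel $r(s-s')$ on $[0,1]^2$. The next lemma is proved in the Appendix.

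\begin{lemma}\label{disc}
For $i=1,\dots,q$, let $r_{i,T}$ satisfy \eqref{scal} with exponent $b_i\ge0$, where $b=\sum b_i<1$. Then
\[
\lim_{\nu,\nu'\to\infty}\ \lim_{T\to\infty}\int_{[0,1]^2}\prod_{i=1}^q(E_\nu\otimes E_{\nu'})r_{i,T}=\kappa_b ,
\]
where $\nu$ and $\nu'$ may also take the value $\infty$.
\end{lemma}

In Definition \ref{defR}, Wick's formula shows that $\E[\cR_\nu\cR_{\nu'}]$ is a constant times the integral in the lemma, with $r_{i,T}(s)=|s|^{-b_i}$. The constant is $(4\pi)^2$ times $W$ evaluated at the degrees, times the number of permutations that leave $(\zeta_1,\dots,\zeta_q)$ unchanged. Thus $\cR_\nu$ is Cauchy in $L^2$. The same computation gives the stated value of $\Var U_j$.

Now put $\xi^T_\ell(x,s)=T^{\beta_\ell/2}Z_\ell(x,Ts)$ and $\xi^T_\ell(x,I)=\int_I\xi^T_\ell(x,s)\,ds$. The temporal covariance of $\xi^T_\ell$ satisfies \eqref{scal} with exponent $\beta_\ell$. Define $\cR_\nu(\xi^T_\bl)$ by the formula of Definition \ref{defR}. Expanding the square and applying the lemma to each term, we get, for $\beta(\bl)<1$,
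\begin{equation}\label{approx}
\lim_{\nu\to\infty}\limsup_{T\to\infty}\ \E\Big[\Big(\int_0^1\!\!\int_{\Sp}\wick{\xi^T_{\ell_1}\cdots\xi^T_{\ell_q}}dx\,ds-\cR_\nu(\xi^T_\bl)\Big)^2\Big]=0 .
\end{equation}

\begin{remark}\label{extra}
Let $\eta^T$ be a centered field, not necessarily Gaussian, that is independent of $\xi^T_\bl$ and has covariance $P_j(\langle x,y\rangle)r_T(s-s')$. Suppose that $r_T$ satisfies \eqref{scal} with $a+\beta(\bl)<1$. Then \eqref{approx} also holds with the extra factor $\eta^T$, placed outside the Wick product both in the integral and in $\cR_\nu(\xi^T_\bl,\eta^T)$. Indeed, by independence the second moments are the same as for a Gaussian $\eta^T$.
\end{remark}

\subsection{Nearly optimal tuples at level zero}\label{seczero}

In this subsection we assume the hypotheses of Theorem \ref{t3} and put $\bar q=\lceil2/\bs\rceil$. If $|\bk|$ is odd, $W(\bk,j)>0$ and $(L,L')\in\cP_j$, then $(\bk,L,L')$ is active by \eqref{pars}. Hence
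\begin{equation}\label{lower}
\beta(\bk)+a_j\ge\gamma\qquad\text{whenever }|\bk|\text{ is odd and }W(\bk,j)>0 .
\end{equation}
For the same reason, the infimum $a_j$ is not attained when $j\in\cJ$. Note also that $|L-L'|\le j$ on $\cP_j$, so each multipole occurs in only finitely many pairs of $\cP_j$.

\begin{lemma}\label{struct}
There is $N_0$ such that every active $\bl$ with $|\bl|\ge5$ and $\beta(\bl)<\gamma+\bs$ has at most two entries larger than $N_0$. If $\bk\in\cK_j$, then $|\bk|\le\bar q-2$, and either $\bk=(j)$, or all entries of $\bk$ are at most $N_0$ and $j\le\bar qN_0$.
\end{lemma}

\begin{proof}
If there are finitely many odd multipoles, let $N_0$ exceed all of them. Otherwise let $\beta_\infty$ be the lower limit of $\beta_L$ as $L\to\infty$ through the odd multipoles, and choose $N_0$ so that $\beta_L>\beta_\infty-\bs/2$ for odd $L>N_0$.

Let $\bl$ be as in the statement, and let $e$ be an even entry of smallest exponent. If $\bl$ had three or more even entries, then $\beta(\bl)\ge3\beta_e+2\bs\ge\gamma+2\bs$, because $(e,e,e)$ is active. So $e$ is the only even entry. Suppose that three entries exceed $N_0$. Then two of them are odd, so there are infinitely many odd multipoles. Since $(e,L,L)$ is active for $L\ge e/2$, we have $\gamma\le\beta_e+2\beta_\infty$. As $|\bl|\ge5$, this gives the contradiction
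\[
\beta(\bl)>\beta_e+(2\beta_\infty-\bs)+2\bs\ge\gamma+\bs .
\]

Let $\bk\in\cK_j$. Then $(|\bk|+2)\bs\le\gamma$, which bounds its length. If $|\bk|=1$, then $\bk=(j)$ by \eqref{rule}. Suppose that $|\bk|\ge3$. Since $a_j$ is not attained, there is $(L,L')\in\cP_j$ with $L,L'>N_0$ and $\beta_L+\beta_{L'}<a_j+\bs$. The first assertion, applied to $(\bk,L,L')$, bounds the entries of $\bk$ by $N_0$. Then \eqref{rule} gives $j\le\bar qN_0$.
\end{proof}

Let $Z_{>N}=\sum_{\ell>N}\sigma_\ell Z_\ell$, and let $Q_j^N(\cdot,t)$ be the projection of $\wick{Z_{>N}^2}(\cdot,t)$ onto the spherical harmonics of degree $j$. Since $P_LP_{L'}=\sum_j(2j+1)W(j,L,L')P_j$,
\begin{equation}\label{covQ}
\E[Q_j^N(x,t)Q_j^N(y,s)]=2(2j+1)P_j(\langle x,y\rangle)\sum_{L,L'>N}\sigma_L^2\sigma_{L'}^2W(j,L,L')\,(\rho_L\rho_{L'})(t-s).
\end{equation}
By isotropy, $Q_j^N$ and $Q_{j'}^{N'}$ are uncorrelated for $j\ne j'$. For $j\in\cJ$ write $Q_j=Q_j^{\max(N_0,j)}$. By Lemma \ref{struct}, $Q_j$ is independent of the fields $Z_k$ that occur in $\cK_j$. Define
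\[
X_{j,T}=\sum_{\bk\in\cK_j}\frac{J_{|\bk|+2}}{2\,|\bk|!}\,\sigma_\bk\int_0^T\!\!\int_{\Sp}\wick{Z_\bk}Q_j\,dx\,dt,\qquad
B_{N,T}=\frac{J_3}{6}\int_0^T\!\!\int_{\Sp}\wick{Z_{>N}^3}dx\,dt .
\]

\begin{proposition}\label{red}
Fix $N\ge\bar qN_0$. The variables $B_{N,T}$ and $X_{j,T}$, for $j\in\cJ$ and $j\le N$, are mutually orthogonal, and
\[
\M_T-B_{N,T}-\sum_{j\in\cJ,\ j\le N}X_{j,T}
\]
is negligible.
\end{proposition}

\begin{proof}
Expand $X_{j,T}$ into terms indexed by $(\bk,L,L')$. Both $L$ and $L'$ exceed all entries of $\bk$, so the multiset of entries determines $\bk$ and $(L,L')$ up to order. Terms with different multisets are orthogonal. Terms with the same multiset and different $j$ are orthogonal too, because the projections of $\wick{Z_LZ_{L'}}$ onto different degrees are uncorrelated and are independent of $Z_\bk$. The multisets in $B_{N,T}$ have no entry $\le N$, unlike those in $X_{j,T}$. This proves orthogonality.

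Call an entry high if it exceeds $N$. The tuples of length greater than $\bar q$ are negligible by (N2). By \eqref{rule}, only finitely many active tuples of length at most $\bar q$ have at most one high entry, and these are negligible by (N1). The tuples of length at least five with three or more high entries are negligible by Lemma \ref{struct} and (N2). The triples of high entries give $B_{N,T}$.

There remain the tuples of length at most $\bar q$ with exactly two high entries. Their contribution is
\[
\sum_\bk\frac{J_{|\bk|+2}}{2\,|\bk|!}\,\sigma_\bk\int_0^T\!\!\int_{\Sp}\wick{Z_\bk}\wick{Z_{>N}^2}dx\,dt,
\]
a finite sum over the tuples $\bk$ of odd length at most $\bar q-2$ without high entries. The covariance of $\wick{Z_\bk}$ is a multiple of $\rho_\bk\prod_iP_{k_i}$, so this field contains only the finitely many degrees $j$ with $W(\bk,j)>0$. We may thus replace $\wick{Z_{>N}^2}$ by the sum of $Q_j^N$ over these $j$.

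By \eqref{covQ} and Lemma \ref{unif}(a), the term indexed by $(\bk,j)$ has variance at most $c\int_{[0,T]^2}g_{\beta(\bk)+a_j}(t-s)\,dt\,ds$, and it vanishes if $\cP_j=\emptyset$. By \eqref{lower} it is negligible unless $\bk\in\cK_j$. By Lemma \ref{struct}, the surviving indices are exactly those with $j\in\cJ$, $j\le N$ and $\bk\in\cK_j$. Finally, $Q_j-Q_j^N$ involves finitely many pairs $(L,L')$, each with $\beta_L+\beta_{L'}>a_j$. Replacing $Q_j^N$ by $Q_j$ therefore causes a negligible error.
\end{proof}

\section{Proofs of the main results}\label{sec5}

We repeatedly use the following fact \cite[Theorem 3.2]{Bi}. If $X_{n,\nu}\tod X_\nu$ as $n\to\infty$, $X_\nu\tod X$ as $\nu\to\infty$, and $\lim_\nu\limsup_n\E|X_n'-X_{n,\nu}|^2=0$, then $X_n'\tod X$.

\subsection{Proof of Theorem \ref{t1}}

The variance is given by Proposition \ref{var}. The same dominated convergence argument shows that, for a finite symmetric $S\subset\cD$,
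\[
T^{\gamma-2}\Var(\M_T-\M_T[S])\to\kappa_\gamma A(\cD\setminus S).
\]
By \S\ref{secdisc}, the variable $\sum_{\bl\in S}\frac{J_{|\bl|}}{|\bl|!}\sigma_\bl\cR(\xi_\bl)$ has variance $\kappa_\gamma A(S)$. So the series in the theorem converges in $L^2$, and it suffices to find the limit of
\[
T^{\gamma/2-1}\M_T[S]=\sum_{\bl\in S}\frac{J_{|\bl|}}{|\bl|!}\,\sigma_\bl\int_0^1\!\!\int_{\Sp}\wick{\xi^T_{\ell_1}\cdots\xi^T_{\ell_{|\bl|}}}dx\,ds .
\]
For fixed $\nu$, each $\cR_\nu(\xi^T_\bl)$ is a polynomial in the finitely many harmonic coefficients of the fields $\xi^T_\ell(\cdot,I_i)$, and this polynomial depends continuously on their covariances. These coefficients form a Gaussian vector that converges in distribution to the corresponding vector for the noises $\xi_\ell$. Hence $\cR_\nu(\xi^T_\bl)\tod\cR_\nu(\xi_\bl)$ jointly for $\bl\in S$, and \eqref{approx} completes the proof of convergence.

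The tuples in $\cD$ have bounded length. This is clear if $\bs>0$. If $\bs=0$, note that $\gamma>0$ because it is attained. By Lemma \ref{unif}(c), every active tuple then has an entry of exponent at least $\gamma$, so the tuples in $\cD$ have length one. The last assertion now follows from (F2), since $(0)$ is the only tuple of length one that can be active. \qed

\subsection{Proof of Theorem \ref{t2}}

Here $\gamma=2\bs$. The active pairs are the $(\ell,\ell)$, with $A(\ell,\ell)=\frac12u^2\phi(u)^2(2\ell+1)C_\ell(0)^2$. By Lemma \ref{mix}, $\Var\M_T[2]$ has the asymptotics claimed for $V(T)$, and $\Var\M_T[2]/T\to\infty$.

By dominated convergence, $\sup_\theta|\Gamma(\theta,\tau)|\le\sum\sigma_\ell^2|\rho_\ell(\tau)|\to0$ as $\tau\to\infty$. Given $\varepsilon>0$, we therefore have $|\Gamma|^q\le\varepsilon\Gamma^2$ for all $q\ge3$ and all $\tau$ outside a bounded interval. Consequently
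\[
\sum_{q\ge3}\Var\M_T[q]=\sum_{q\ge3}\frac{J_q^2}{q!}\int_{(\Sp\times[0,T])^2}\Gamma^q\le c_\varepsilon T+\frac{2\varepsilon}{J_2^2}\Var\M_T[2].
\]
The first chaos is negligible by (N1). Thus $\M_T-\M_T[2]$ is negligible.

The kernel $f_T$ of $\M_T[2]/\sqrt{V(T)}$ is rotation invariant and bounded in norm. For each $\ell$, (N1) gives $2\|\Pi_\ell f_T\|^2=A(\ell,\ell)v_{(\ell,\ell)}(T)/V(T)\to0$. The result follows from Lemma \ref{schur} with $d=1$ and from (F1). \qed

\subsection{Proof of Theorem \ref{t3}}

\emph{Variance.} By Lemma \ref{unif}(b), the tuples of length greater than $\bar q$ contribute $O(T)$ both to $V(T)$ and to $\sum A(\bl)T^{2-\beta(\bl)}$. Lemma \ref{mix} applies to the other active tuples and gives the formula for $V(T)$.

\smallskip
\emph{The noises $\eta_j$.} For $j\in\cJ$ put
\[
\eta_j^T(x,s)=\frac{Q_j(x,Ts)}{\sqrt{2(2j+1)\Lambda_j(T)}} .
\]
The sum in \eqref{covQ} omits finitely many pairs of $\cP_j$. Since $a_j$ is not attained, their contribution to $\Lambda_j(T)$ is $o(\Lambda_j(T))$. By Lemma \ref{mix}, $\eta_j^T$ thus has covariance $P_j(\langle x,y\rangle)r_T(s-s')$, where $r_T$ satisfies \eqref{scal} with exponent $a_j$. Rescaling time gives
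\begin{equation}\label{Xresc}
\frac{X_{j,T}}{\sqrt{V(T)}}=\sqrt{\frac{w_j(T)}{\Var U_j}}\ \sum_{\bk\in\cK_j}\frac{J_{|\bk|+2}}{|\bk|!}\,\sigma_\bk\int_0^1\!\!\int_{\Sp}\wick{\xi^T_{k_1}\cdots\xi^T_{k_{|\bk|}}}\eta^T_j\,dx\,ds .
\end{equation}
The variance of the sum tends to $\Var U_j$ by Lemma \ref{disc}, so $\Var X_{j,T}\sim w_j(T)V(T)$. Proposition \ref{red} then gives $\limsup_T\sum_{j\le N}w_j(T)\le1$ for every $N$. This yields the existence of the subsequences, by diagonal extraction, and the inequality $w_\infty\ge0$.

Fix an interval $I\subset[0,1]$. The $2j+1$ harmonic coefficients of $\eta_j^T(\cdot,I)$ lie in the second chaos. Their kernels $f_{m,T}$ are bounded in norm, and rotations transform them by orthogonal matrices. A fixed multipole $\ell$ occurs in finitely many pairs of $\cP_j$, all with exponent larger than $a_j$. Hence, for some $\varepsilon>0$,
\[
\|\Pi_\ell f_{m,T}\|^2\le c\,T^{-a_j-\varepsilon}/\Lambda_j(T)\to0 .
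\]
By Lemma \ref{schur}, $\|f_{m,T}\otimes_1f_{m,T}\|\to0$.

\smallskip
\emph{The Gaussian term.} Let $w_j(T_n)\to w_j$ for all $j\in\cJ$. Choose $N_n\to\infty$ so slowly that the remainder in Proposition \ref{red}, with $(N,T)=(N_n,T_n)$, has variance $o(V(T_n))$, and that
\begin{equation}\label{slow}
\sum_{j\in\cJ,\ j\le N_n}\Big|\frac{\Var X_{j,T_n}}{V(T_n)}-w_j\Big|\to0 .
\end{equation}
Put $B_n=B_{N_n,T_n}/\sqrt{V(T_n)}$. By orthogonality,
\begin{equation}\label{winf}
\Var B_n\to w_\infty .
\end{equation}
The kernel of $B_n$ is rotation invariant, bounded in norm, and annihilated by $\Pi_\ell$ for $\ell\le N_n$. By Lemma \ref{schur} its contractions tend to zero.

\smallskip
\emph{Joint convergence.} Fix $j_0$ and $\nu$. Consider the finite vector formed by $B_n$ and the harmonic coefficients of $\eta_j^{T_n}(\cdot,I_i)$ and $\xi_k^{T_n}(\cdot,I_i)$. Here $i\le\nu$, $j\in\cJ$, $j\le j_0$, and $k$ ranges over the entries occurring in these $\cK_j$. Chaoses of different orders are uncorrelated, and so are the $\eta_j^T$ with different $j$. By (F1), the vector converges in distribution to the corresponding vector built from the independent objects $G$, $\eta_j$ and $\xi_k$.

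Hence $B_n$ and the variables $\cR_\nu(\xi_\bk^{T_n},\eta_j^{T_n})$ converge jointly to $G$ and $\cR_\nu(\xi_\bk,\eta_j)$. Letting $\nu\to\infty$, and using Remark \ref{extra} and \eqref{Xresc}, we obtain
\[
B_n+\sum_{j\in\cJ,\ j\le j_0}\frac{X_{j,T_n}}{\sqrt{V(T_n)}}\tod\sqrt{w_\infty}\,G+\sum_{j\in\cJ,\ j\le j_0}\sqrt{w_j}\,Y_j .
\]
By \eqref{slow}, the normalized sum over $j_0<j\le N_n$ has limiting variance $\sum_{j>j_0}w_j$. Letting $j_0\to\infty$ proves \eqref{limzero}.

The limit lies in the sum of the chaoses of order at most $\bar q$. If some $w_j$ is positive, it has a nonzero component of order at least two, so it is not Gaussian by (F2). If all $w_j$ vanish, it equals $G$. This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{t4}}

In all examples $\rho_\ell=g_{\beta_\ell}$, which is a correlation function by P\'olya's criterion. Multiplying $Z$ by a positive constant does not change $\M_T$ at level zero, so we prescribe square summable amplitudes without normalizing them.

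We use two consequences of the preceding arguments. First, if $\bk\in\cK_j$, there are pairs $(L,L')\in\cP_j$ with arbitrarily large entries such that $(\bk,L,L')$ is active, with exponent arbitrarily close to $\gamma$. Second, by \eqref{winf}, $w_\infty=0$ whenever $B_{N,T}$ is negligible for some $N$.

\medskip
\noindent\emph{Proof of (a).} For odd $q$ take $\Nt=\{1,q-1\}$, $\beta_1=1/(4q)$ and $\beta_{q-1}=1/2$. An active tuple either has at least three even entries, or has one even entry and at least $q-1$ ones. So $\gamma<1$, $\cD$ consists of the permutations of the $q$-tuple $(q-1,1,\dots,1)$, and Theorem \ref{t1} applies.

For even $q$ put $p=q-1$. Choose even integers with $e_1\ge4p$ and $e_{n+1}>e_n+2p$, and let
\[
\Nt=\{1\}\cup\{e_n,e_n+p:n\ge1\},\qquad\beta_1=\frac1{10p},\qquad\beta_{e_n}=\frac14+\frac1{4n},\qquad\beta_{e_n+p}=\frac15 .
\]
An active tuple has exponent larger than $13/20$ if it has at least three even entries, or at least two odd entries different from $1$. The same holds if it consists of one even entry and ones, since at least $4p$ ones are then needed. Any other active tuple consists of $e_n$, $e_{n'}+p$ and at least $p$ ones, and exactly $p$ ones are possible if and only if $n=n'$.

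Thus $\gamma=11/20$ is not attained, $\cJ=\{p\}$, and $\cK_p$ consists of the $p$-tuple $(1,\dots,1)$. By (N2), $B_{1,T}$ is negligible. Theorem \ref{t3} gives $\Mt_T\tod Y_p$, which lies in the chaos of order $p+1=q$.

\medskip
\noindent\emph{Proof of (b).} Choose odd integers with $L_1\ge15$ and $L_{n+1}>L_n+20$. Let $O_n=\{L_n\}$ for odd $n$, and $O_n=\{L_n,L_n+10\}$ for even $n$. Take $\Nt=\{0,1,3,8,10\}\cup\bigcup_nO_n$ and
\[
\beta_0=\alpha=2,\quad\beta_1=\tfrac19,\quad\beta_3=\tfrac18,\quad\beta_8=\beta_{10}=\tfrac12,\quad \beta_L=\theta_n:=\tfrac18+\tfrac1{8n}\ \text{ for }L\in O_n .
\]
Let $\sigma_0=\sigma_1=\sigma_3=\sigma_8=1$, $\sigma_{10}=\sqrt2$, and $\sigma_L=s_n$ on $O_n$, with $s_n$ chosen below. The smallest and second smallest exponents are attained, $0\in\Nt$ and $\int_\R\rho_0>0$. So Conditions 1--3 of \cite{MRV} hold.

An active tuple has exponent at least $\frac12+\frac49$ if it contains $0$, has at least three even entries, or has length at least five. By \eqref{rule}, the other active tuples are permutations of triples $(j,L,L')$ with $j\in\{8,10\}$ and $L,L'$ in the same block $O_n$. Hence $\gamma=3/4$ is not attained, $\cJ=\{8,10\}$, and $\cK_j=\{(j)\}$ and $a_j=1/4$ for $j\in\cJ$. Also $B_{10,T}=0$. It follows that
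\[
w_8(T)+w_{10}(T)\to1,\qquad\frac{w_{10}(T)}{w_8(T)}=2\,\frac{\Lambda_{10}(T)}{\Lambda_8(T)} .
\]
Up to a common normalizing factor,
\[
\Lambda_j(T)=\sum_nd_{j,n}s_n^4T^{-2\theta_n}+O(T^{-1}),\qquad d_{j,n}=\sum_{L,L'\in O_n}W(j,L,L')\in(0,4],
\]
where the error comes from the pairs of even multipoles.

Given $s_1,\dots,s_n$, choose $T_n\ge n$ so large that, at $T=T_n$ and for both $j$, the error and the earlier terms add up to at most $1/n$ times the $n$-th term. This is possible because $\theta_n$ is strictly decreasing. Then require the later $s_i$ to be so small that the later terms obey the same bound. Each $s_i$ is subject to finitely many such constraints, and we get $\Lambda_{10}(T_n)/\Lambda_8(T_n)\sim d_{10,n}/d_{8,n}$.

By \eqref{adams} in the Appendix, as $L\to\infty$,
\[
W(j,L,L)\sim\frac{\lambda_{j/2}^2}{2L},\qquad W(10,L,L+10)\sim\frac{\lambda_{10}}{2L},\qquad W(8,L,L+10)=0 .
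\]
So $w_{10}(T_n)/w_8(T_n)$ tends to $2\lambda_5^2/\lambda_4^2=81/50$ along odd $n$, and to the larger number $2(\lambda_5^2+\lambda_{10})/\lambda_4^2$ along even $n$.

Expanding in spherical harmonics shows that $Y_j$ is a normalized sum of $2j+1$ independent copies of one second chaos variable, whose law is the same for $j=8$ and $j=10$. A nonzero second chaos variable has a positive fourth cumulant. The fourth cumulant of $\sqrt{w_8}\,Y_8+\sqrt{w_{10}}\,Y_{10}$ is therefore a fixed positive multiple of $w_8^2/17+w_{10}^2/21$. Subject to $w_8+w_{10}=1$, this is strictly increasing in $w_{10}/w_8$ on $[21/17,\infty)$. As $81/50>21/17$, the limit laws along odd and even $n$ differ.

\medskip
\noindent\emph{Proof of (c).} Let $o$ be odd, let $k\ge2$ be even, and put $e=ko$. Consider
\[
X=\cR(\xi_e,\xi_o,\dots,\xi_o),
\]
with $k$ copies of $\xi_o$, where $\xi_e$ has exponent $a\le1/2$ and $\xi_o$ has a small exponent $b$. We claim that, given $o$, $a$ and $\delta>0$, there is $k$ such that $\E|X|<\delta\|X\|_2$ for all sufficiently small $b$.

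Let $X_1=\cR_1(\xi_e,\xi_o,\dots,\xi_o)$. The powers of $\xi_o(\cdot,[0,1])$ of order less than $k$ are polynomials of degree less than $e$, so they are orthogonal to $\xi_e(\cdot,[0,1])$. Hence
\[
X_1=\int_{\Sp}\xi_e(x,[0,1])\,\xi_o(x,[0,1])^k\,dx=|g|^k\,\Theta .
\]
Here $g$ is the standard Gaussian vector in $\R^{2o+1}$ formed by the normalized coefficients of $\xi_o(\cdot,[0,1])$, and $\Theta$ is independent of $|g|$. With $h=o+\frac12$, Stirling's formula for Euler's Gamma function gives
\[
\frac{\E|X_1|}{\|X_1\|_2}\le\frac{\E|g|^k}{(\E|g|^{2k})^{1/2}}=\frac{\Gamma(h+k/2)}{\sqrt{\Gamma(h)\Gamma(h+k)}}\to0\qquad(k\to\infty).
\]
Fix $k$ making this bound less than $\delta/2$. As $b\to0$, $|s-s'|^{-b}\to1$ in $L^p([0,1]^2)$ for every finite $p$. By the second moment formula of \S\ref{secdisc}, $\E X^2$, $\E[XX_1]$ and $\E X_1^2$ all tend to $k!(4\pi)^2W(e,o,\dots,o)\kappa_a>0$. So $\|X-X_1\|_2/\|X\|_2\to0$, and the claim follows.

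We now construct fields $Z^{(n)}$ with finitely many multipoles, starting from $Z^{(0)}=0$. Put $a^{(n)}=\frac14+\frac1{4n}$ for $n\ge1$, $a^{(0)}=\frac34$ and $b_0=1$. At step $n$, choose an odd $o_n$ larger than all earlier multipoles. Take $k_n$ and $b_n$ from the claim, with $a=a^{(n)}$ and $\delta=1/n$, and with $b_n$ so small that
\[
b_n<b_{n-1},\qquad a^{(n)}+k_nb_n<a^{(n-1)} .
\]
Add to $Z^{(n-1)}$ the multipoles $o_n$ and $e_n=k_no_n$, with exponents $b_n$ and $a^{(n)}$ and a common amplitude $s_n>0$.

For $Z^{(n)}$, an active tuple with at least three even entries, or with an entry $e_i$ for some $i<n$, has exponent at least $a^{(n-1)}$. Any other active tuple consists of $e_n$ and at least $k_n$ odd entries. So $\cD$ consists of the permutations of $(e_n,o_n,\dots,o_n)$, with $k_n$ copies of $o_n$. By Theorem \ref{t1} and uniform integrability, there is $T_n\ge n$ such that $\E|\Mt_{T_n}|<1/n$ for the field $Z^{(n)}$.

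Let $Z=\lim_nZ^{(n)}$. The variables $\M_{T_n}$ associated with $Z$ and with $Z^{(n)}$ differ in $L^2$ by at most
\[
4\pi T_n\,\mathbb P\big(Z(x,t)Z^{(n)}(x,t)\le0\big)^{1/2}.
\]
This tends to zero as $\sum_{i>n}s_i^2\to0$. Choosing the later amplitudes small enough, as in (b), we obtain $\E|\Mt_{T_n}|<2/n$ for the field $Z$ and all $n$. Finally $b_n\to0$, so $\bs=0$. \qed

\subsection{Proof of Theorem \ref{t5}}

By Proposition \ref{var}, only the central limit theorem remains, and $V(T)\ge cT$ for large $T$. By Lemma \ref{unif}(d) if $\gamma>1$, and by Lemma \ref{unif}(b),(c) if $\gamma=1$, we have for all large $q_0$
\begin{equation}\label{tail}
\sum_{q>q_0}\Var\M_T[q]\le cT\sum_{|\bl|>q_0}A(\bl),
\end{equation}
with $c$ independent of $q_0$.

Fix $q\ge2$ with $J_q\ne0$, and $1\le r<q$. The kernel $f_T$ of $\int_0^T\!\int_{\Sp}H_q(Z)\,dx\,dt$ satisfies
\[
\|f_T\otimes_rf_T\|^2=\int_{(\Sp\times[0,T])^4}\Gamma_{12}^r\,\Gamma_{23}^{q-r}\,\Gamma_{34}^r\,\Gamma_{41}^{q-r},\qquad\Gamma_{ii'}=\Gamma(\langle x_i,x_{i'}\rangle,t_i-t_{i'}).
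\]
Expand the four powers over tuples $\bl_1,\bl_3$ of length $r$ and $\bl_2,\bl_4$ of length $q-r$. Each term is a product of a weight $\prod_i\sigma_{\bl_i}^2$, a spatial integral and a temporal integral. The weights add up to one.

The spatial integral is bounded by $(4\pi)^4$. It is the trace of a product of four convolution operators on the sphere, so it equals
\[
(4\pi)^4\sum_j(2j+1)\prod_{i=1}^4W(\bl_i,j).
\]
If it is nonzero, then by \eqref{pars} the tuple $(\bl_i,\bl_{i'})$ is active for each odd $i$ and even $i'$. Put $a=\min(\beta(\bl_1),\beta(\bl_3))$ and $b=\min(\beta(\bl_2),\beta(\bl_4))$. Then $a+b$ is the exponent of an active tuple, so $a+b\ge\gamma\ge1$.

The temporal integral is bounded in absolute value by $K^{2q}\Delta_T$, where
\[
\Delta_T=\int_{[0,T]^4}g_a(t_1-t_2)g_b(t_2-t_3)g_a(t_3-t_4)g_b(t_4-t_1)\,dt .
\]
Choose $a'\le a$ and $b'\le b$ with $a'+b'=1$ and $a',b'\ge\delta:=\min(a,b,\frac12)$. After the substitution $t_i=Ts_i$, the integrand of $T^{-2}\Delta_T$ is bounded by
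\[
|s_1-s_2|^{-a'}|s_2-s_3|^{-b'}|s_3-s_4|^{-a'}|s_4-s_1|^{-b'} .
\]
Integration in $s_2$ and $s_4$ gives at most $c_\delta(1+|\log|s_1-s_3||)^2$, with a constant that is uniform over $a',b'\in[\delta,1-\delta]$. Hence $\Delta_T\le c_\delta T^2$. If $a+b>1$, the integrand tends to zero almost everywhere, so $\Delta_T=o(T^2)$.

The bound $\Delta_T\le cT^2$ is uniform over the nonzero terms. For $\gamma=1$ this holds because $\delta\ge\min(\bs,\frac12)>0$. For $\gamma>1$, H\"older's inequality in $t_2$ and in $t_4$ gives $\Delta_T\le T^2\|g_{a+b}\|_{L^1}^2\le T^2\|g_\gamma\|_{L^1}^2$.

Therefore $\|f_T\otimes_rf_T\|=O(T)$. By dominated convergence it is $o(T)$, unless some active tuple has exponent $1$. In that exceptional case $V(T)/T\to\infty$. So $\|f_T\otimes_rf_T\|=o(V(T))$ in all cases.

Every sequence of times tending to infinity has a subsequence along which all the ratios $\Var\M_T[q]/V(T)$ converge. By \eqref{tail}, their limits add up to one. Then (F1) and \eqref{tail} give $\Mt_T\tod G$ along the subsequence, and the theorem follows. \qed

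\appendix
\section{Proofs of technical lemmas}

\begin{proof}[Proof of \eqref{rule}]
Necessity follows from parity and from the orthogonality of $P_\ell$ to polynomials of lower degree. The cases $q\le2$ are immediate. Let $\lambda_n=4^{-n}\binom{2n}n$. Adams' formula \cite{Ad} states that, if $\ell_1+\ell_2+\ell_3=2s$ with $s$ an integer and all $\ell_i\le s$, then
\begin{equation}\label{adams}
W(\ell_1,\ell_2,\ell_3)=\frac{\lambda_{s-\ell_1}\lambda_{s-\ell_2}\lambda_{s-\ell_3}}{(2s+1)\lambda_s}.
\end{equation}
This settles $q=3$, and \eqref{pars} then gives $W\ge0$ for all $q$ by induction. For $q\ge4$, arrange the entries in decreasing order and put $j=\min(\ell_1+\ell_2,\ \ell_3+\dots+\ell_q)$. If $\bl$ satisfies the conditions in \eqref{rule}, so do $(\ell_1,\ell_2,j)$ and $(j,\ell_3,\dots,\ell_q)$. Induction and \eqref{pars} give $W(\bl)>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unif}]
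(a) Choose $M$ such that $|\rho_\ell|\le2g_{\beta_\ell}$ outside $[-M,M]$ for all $\ell$, and take $K=2(1+M)^\alpha$.

(b) Apply (a) to the first $\lceil a/\bs\rceil$ factors of $\rho_\bl$, or to all of them if there are fewer. Bound the other factors by $1$.

(c) We have $u=0$, since otherwise $\gamma\le2\bs=0$. Let $b$ be the infimum of $\beta_e$ over the even multipoles $e$. The triples $(e,e,e)$ show that $b\ge\gamma/3>0$. Hence there are odd multipoles $L\to\infty$ with $\beta_L\to0$, and the triples $(e,L,L)$ give $\gamma\le b$. Every active tuple has an even entry, so $\gamma=b$. Finally, $b\in[0,1)\cup\{\alpha\}$, so $b\ne1$.

(d) This is trivial for $\gamma=0$ and follows from (b) for $\bs>0$. Otherwise use (c), apply (a) to an even entry, and bound the other factors by $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mix}]
The lengths, and hence the exponents, are bounded on $S$. So Condition \ref{c2} gives $r(T)\sim\Lambda(T)$. The terms with $\beta(\bl)\ge a+\varepsilon$ contribute $O(T^{-a-\varepsilon})$ to $\Lambda(T)$, whereas $\Lambda(T)\ge cT^{-a-\varepsilon/2}$ for $T\ge1$. Therefore, for $s>0$, all limit points of $\Lambda(sT)/\Lambda(T)$ lie between $s^{-a}$ and $s^{-a-\varepsilon}$. This proves regular variation and the limit in \eqref{scal}.

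If $T|s|\ge1$, then $|r(Ts)|\le c\Lambda(T|s|)\le c_\varepsilon\Lambda(T)|s|^{-a-\varepsilon}$, by Lemma \ref{unif}(a) and Potter's bound \cite[Theorem 1.5.6]{BGT}. If $T|s|<1$, then $|r(Ts)|\le c\le c_\varepsilon\Lambda(T)T^{a+\varepsilon}\le c_\varepsilon\Lambda(T)|s|^{-a-\varepsilon}$. The last assertion follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{disc}]
Define $p_i$ by $1/p_i=b_i+(1-b)/q$. Then $\sum1/p_i=1$ and $p_ib_i<1$. By \eqref{scal}, $r_{i,T}(s-s')\to|s-s'|^{-b_i}$ in $L^{p_i}([0,1]^2)$. The operators $E_\nu\otimes E_{\nu'}$ are contractions of this space, and they converge strongly to the identity as $\nu,\nu'\to\infty$. The result follows from H\"older's inequality.
\end{proof}

\end{document}
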